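\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bp}{\noindent{\it Proof. }}
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf Diffusion approximation for Fokker--Planck with heavy tail equilibria: the exact rate of convergence in every dimension}
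\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diffusion approximation of the kinetic Fokker--Planck equation with equilibrium proportional to $(1+|v|^2)^{-\beta/2}$, in every dimension $d\ge1$ and for every $\beta>d$. We prove convergence in $L^1(dx\,dv)$ at positive times for any initial probability measure. When the initial velocity tail is no heavier than that of the equilibrium, we give matching upper and lower bounds on the error. In the fractional range $d<\beta<d+4$, its order is $\eps^{\min(\beta-d,\,d+4-\beta)/3}$, with a logarithm at $\beta=d+2$, except for four pairs $(d,\beta)$ at which it is $\eps^{2/3}$. For this equilibrium, this sharpens the limit theorems of Lebeau and Puel, Fournier and Tardif, Bouin and Mouhot, and Dechicha and Puel.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

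We consider the kinetic Fokker--Planck equation on $\RR^d\times\RR^d$, written in macroscopic variables:
\begin{equation}\label{fp}
\theta(\eps)\partial_tf^\eps+\eps v\cdot\nabla_xf^\eps=\nabla_v\cdot\Big(F\nabla_v\frac{f^\eps}{F}\Big),\qquad f^\eps(0)=f_0 .
\end{equation}
The equilibrium is the probability density $F=C_\beta^2\jv^{-\beta}$, where $\jv=(1+|v|^2)^{1/2}$ and $\beta>d$. Throughout the paper,
$$
a=\beta-d,\qquad \alpha=\min\Big(\frac{a+2}3,2\Big),\qquad
\theta(\eps)=\begin{cases}\eps^\alpha&\text{if }a\ne4,\\ \eps^2|\ln\eps|&\text{if }a=4.\end{cases}
$$
With this time scale, $f^\eps$ is known to converge in a weak sense to $\rho(t,x)F(v)$, where $\hat\rho(t,k)=\int e^{-ik\cdot x}\rho(t,x)dx$ solves
\begin{equation}\label{diff}
\partial_t\hat\rho+\kappa|k|^\alpha\hat\rho=0,\qquad \rho(0)=\rho_0:=\int f_0\,dv,
\end{equation}
for a constant $\kappa=\kappa(d,\beta)>0$. Our purpose is to find the exact size of $f^\eps-\rho F$ in $L^1$.

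We allow $f_0$ to be any probability measure. Let $B$ be a Brownian motion, and let
\begin{equation}\label{sde}
dV_s=\sqrt2\,dB_s-\beta\frac{V_s}{\langle V_s\rangle^2}\,ds,\qquad V_0=w,\qquad X_T=\int_0^TV_s\,ds .
\end{equation}
The solution $f^\eps(t)$ of \eqref{fp} is the law of $(y+\eps X_T,V_T)$, where $T=t/\theta(\eps)$ and $(y,w)$ has law $f_0$. It has a density for $t>0$. We write $\rho^\eps=\int f^\eps dv$.

\head{Outline of the paper.} The rest of this section reviews the known results and states the main theorem. Section \ref{spec} studies the lowest eigenvalue of the operator (collisions plus advection), its eigenfunction, and the remainder of the semigroup. Section \ref{proof} derives the upper and lower bounds.

\subsection{Previous results}

\noindent{\bf Classical diffusion.} The limit \eqref{diff} with $\alpha=2$ was obtained by Nasreddine and Puel \cite{NP} for $\beta>d+4$, and by Cattiaux, Nasreddine and Puel \cite{CNP} for $\beta=d+4$.

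\head{Fractional diffusion in dimension 1.} Our starting point is the following result.

\begin{theorem}[Lebeau and Puel \cite{LP}]\label{thLP}
Let $d=1$ and $\beta\in\,]1,5[\,\setminus\{2,3,4\}$. Let $f_0\ge0$ belong to $L^1\cap L^2(F^{-1}dxdv)$, with $f_0/F$ bounded. Then $f^\eps\to\rho F$ weakly star in $L^\infty([0,t_1],L^2(F^{-1}dxdv))$, with
$$
\kappa=2C_\beta^2(\beta+1)9^{-\alpha}\cos\Big(\frac{\pi\alpha}2\Big)\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)} .
$$
\end{theorem}

\noindent{\bf Higher dimension.} Fournier and Tardif \cite{FT1,FT2} proved convergence in law in all dimensions, with no excluded value of $\beta>d$. Their probabilistic method also covers some anisotropic equilibria and some equilibria of infinite mass. Dechicha and Puel \cite{DP} extended the spectral method to all dimensions, and Dechicha \cite{De} extended it to non-symmetric equilibria. These convergence theorems give no rate.

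\head{Rates.} Bouin and Mouhot \cite{BM} obtained a rate for well-prepared data, in a weighted $L^2_tH^{-\alpha}_xL^2_v$ norm. It is polynomial in $\eps$ (logarithmic if $\beta=d+4$), and it is not shown to be optimal. Ca\~nizo, Mischler and Tassi \cite{CMT} recently proved rates in Lebesgue norms, uniformly for large times and without preparation of the data. They treat BGK operators and Fokker--Planck type operators with linear friction. Their proofs use representation formulas for the solution, which are not available for \eqref{fp}. For sums of independent variables, the slow convergence near the transition between stable and Gaussian limits is discussed in \cite{HMKB}.

\subsection{Main theorem}

The pairs $(d,\beta)$ with $2\le a<4$ and $3a+d=10$ play a special role. They form the set
$$
\mathcal S=\big\{(1,4),\ (2,\tfrac{14}3),\ (3,\tfrac{16}3),\ (4,6)\big\}.
$$
We put $r(\eps)=\eps^{2/3}$ if $(d,\beta)\in\mathcal S$, and otherwise
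$$
r(\eps)=\begin{cases}
\eps^{a/3}&\text{if }0<a<2,\\
\eps^{2/3}|\ln\eps|&\text{if }a=2,\\
\eps^{|a-4|/3}&\text{if }2<a<7,\ a\ne4,\\
|\ln\eps|^{-1}&\text{if }a=4,\\
\eps&\text{if }a\ge7 .
\end{cases}
$$

\begin{theorem}\label{main}
Let $d\ge1$, $\beta>d$ and $0<t_0<t_1<\infty$. Let $f_0$ be a probability measure on $\RR^{2d}$. Let $\rho$ solve \eqref{diff} with the constant $\kappa>0$ of Proposition \ref{eigenvalue}, and set
$$
\mathcal E(\eps)=\sup_{t_0\le t\le t_1}\|f^\eps(t)-\rho(t)F\|_{L^1(\RR^{2d})}.
$$
\begin{enumerate}
\item Let $0<p\le3$ with $p<a+2$. There is a constant $C$, independent of $f_0$, such that for $0<\eps\le1/2$,
\begin{equation}\label{upper}
\mathcal E(\eps)\le C\,r(\eps)+C\int\min(1,\eps^{1/3}|v|)^p\,f_0(dx,dv).
\end{equation}
If $\beta\ne d+4$, this also holds with $t_1=\infty$.
\item For every $f_0$, one has $\liminf_{\eps\to0}\mathcal E(\eps)/r(\eps)>0$. If $\beta<d+7$ and $(d,\beta)\ne(4,6)$, the same lower bound holds for $\sup_{t_0\le t\le t_1}\|\rho^\eps(t)-\rho(t)\|_{L^1(\RR^d)}$.
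\end{enumerate}
In particular $\mathcal E(\eps)\to0$ for every $f_0$. If $f_0(|v|>\lambda)=O(\lambda^{-a})$, or if $\int|v|^3df_0<\infty$, then for small $\eps$
$$
c\,r(\eps)\le\mathcal E(\eps)\le C\,r(\eps)\qquad\text{with }c>0.
$$
\end{theorem}

\begin{remark}\rm
By uniqueness of the limit, $\kappa$ is the constant of Theorem \ref{thLP} and of \cite{BM,DP}. The condition $t_0>0$ is needed because the data are not prepared. We do not treat the anisotropic equilibria or the equilibria of infinite mass considered in \cite{FT2,BM,De}.
\end{remark}

\begin{remark}\rm
For $a>4$ the diffusion coefficient is the rational function
\begin{equation}\label{D}
D=\frac{3a+d-10}{(a-2)(a-4)(3a+d-4)} .
\end{equation}
For $2<a<4$, the first correction to the fractional operator is a Laplacian with this same coefficient. The set $\mathcal S$ comes from the zeros of the numerator.
\end{remark}

As in \cite{LP}, the proof rests on the lowest eigenvalue $\mu$ of the full operator at a fixed spatial frequency. Three further ingredients give the sharp result. A resolvent estimate shows that the rest of the spectrum is negligible. The maximum principle gives pointwise bounds on all frequency derivatives of the eigenfunction, which lead to estimates in $L^1$. Finally, an identity of Pohozaev type gives a differential equation for $\mu$, from which we read its second term.

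\head{Changing the unknown.} We write $dF=F\,dv$, and we denote by $\|\cdot\|$ the norm of $H=L^2(dF)$. Dividing the unscaled equation by $F$ and taking the Fourier transform in $x$ leads to
$$
A=A_\xi=-L+i\xi\cdot v,\qquad L=F^{-1}\nabla\cdot F\nabla=\Delta-\beta\jv^{-2}v\cdot\nabla .
$$
The map $u\mapsto F^{1/2}u$ conjugates $A_\xi$ to a bounded perturbation of the complex Airy operator $-\Delta+i\xi\cdot v$. The latter is m-accretive on $\{g\in H^2:(\xi\cdot v)g\in L^2\}$, with core $C_c^\infty$ (see \cite{He}). Hence $A_\xi$ is m-accretive and $A_\xi^*=A_{-\xi}$. In particular $A_\xi$ is symmetric for the bilinear form $\int u_1u_2\,dF$. Its semigroup is given by
\begin{equation}\label{FK}
e^{-TA_\xi}u(w)=\EE\big[e^{-i\xi\cdot X_T}u(V_T)\big].
\end{equation}

\head{Rescaling and notation.} We set
$$
\eta=|\xi|,\qquad R=\eta^{-1/3},\qquad \sigma=\jv/R .
$$
Collisions and advection balance at velocities of size $R$. For a function $u$ of $\xi$, and possibly of $v$, the notation
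$$
u=\cO(b)\quad\text{means}\quad|\partial_\xi^ju|\le C_j\,\eta^{-|j|}\,b\quad\text{for every multi-index }j .
$$
Such bounds can be multiplied. We fix a smooth radial function $\zeta$ with values in $[0,1]$, equal to $1$ on the ball $B_1$ and supported in $B_2$, and we put $\zeta_\lambda=\zeta(\cdot/\lambda)$.

Since \eqref{upper} becomes stronger when $p$ increases, we assume from now on that
$$
p=3\quad\text{if }a>1,\qquad 2+a/2<p<2+a\quad\text{if }a\le1 .
$$
For small $\eta$, polar coordinates give
\begin{equation}\label{m}
\int\min(1,\sigma)^p\,dF\asymp m(\eta):=\begin{cases}\eta^{a/3}&\text{if }a<3,\\ \eta|\ln\eta|&\text{if }a=3,\\ \eta&\text{if }a>3,\end{cases}
\qquad\text{and}\qquad \eta^{p/3}\le m(\eta)\le r(\eta).
\end{equation}
In the same way,
\begin{equation}\label{int}
\int\jv^{-b}\min(1,\sigma)^{q}\,dF\le CR^{-a-b}\qquad\text{if }0<a+b<q .
\end{equation}
In \eqref{int}, the region $\sigma\notin[\lambda^{-1},\lambda]$ contributes at most $C\lambda^{-c}R^{-a-b}$. We may therefore pass to the limit, in the variable $s=v/R$, in any integral estimated by \eqref{int}.

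\section{Spectral study of the operator}\label{spec}

\subsection{The lowest eigenvalue and the semigroup}

We use two published results. The first is the Hardy--Poincar\'e inequality \cite{BDGV}, already used for this problem in \cite{BM,DP}:
\begin{equation}\label{HP}
\|\jv^{-1}(u-u_*)\|\le C\|\nabla u\|,\qquad u_*=\frac{\int u\jv^{-2}dF}{\int\jv^{-2}dF}.
\end{equation}
The second is Wei's form of the Gearhart--Pr\"uss theorem \cite{Wei}. If an m-accretive operator $A$ on a Hilbert space satisfies $\|(A-i\lambda)u\|\ge\gamma\|u\|$ for all $\lambda\in\RR$ and $u\in D(A)$, then $\|e^{-TA}\|\le e^{\pi/2-\gamma T}$.

The next lemma is in the spirit of the coercivity estimates of \cite[Section 2]{DP}, but it holds on the whole imaginary axis.

\begin{lemma}\label{resolvent}
For $\xi\ne0$, $\lambda\in\RR$ and $u\in D(A_\xi)$,
\begin{equation}\label{res}
\|u\|\le CR^2\|(A_\xi-i\lambda)u\|+C\Big|\int u\,dF\Big| .
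\end{equation}
If $\eta\ge\eta_1>0$, then also $\|u\|\le C(\eta_1)\|(A_\xi-i\lambda)u\|$.
\end{lemma}

\bp
Take $\xi=\eta e_1$ and $\|u\|=1$, and let $G=\|(A-i\lambda)u\|$. The real part of the scalar product with $u$ gives $\|\nabla u\|^2\le G$. For $\ell>0$, let $\Sigma=\{|v_1-\lambda/\eta|<\ell\}$, and let $\varphi$ be the truncation of $(v_1-\lambda/\eta)/\ell$ to $[-1,1]$. The imaginary part of the scalar product with $\varphi u$ gives
\begin{equation}\label{out}
\eta\ell\,\|u1_{\Sigma^c}\|^2\le G+\ell^{-1}G^{1/2}.
\end{equation}
Every $g\in H^1(\RR^d)$ satisfies $\int_\Sigma|g|^2dv\le2\ell\|g\|_{L^2}\|\partial_1g\|_{L^2}$. With $g=(u-z)F^{1/2}$ and $z$ a constant, we get
\begin{equation}\label{in}
\|(u-z)1_\Sigma\|^2\le C\ell\,\|u-z\|\big(\|\nabla u\|+\|\jv^{-1}(u-z)\|\big).
\end{equation}
Choose $\ell=R$ and $z=u_*$, so that $|z|\le C$. By \eqref{HP}, \eqref{out} and \eqref{in},
$$
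1=\int\bar u(u-z)\,dF+z\int\bar u\,dF\le C\big(R^2G+RG^{1/2}\big)^{1/2}+C\Big|\int u\,dF\Big| .
$$
This proves \eqref{res}. For the last statement we may assume $G\le1$. Take $z=0$ and a small fixed $\ell$, so that \eqref{in} gives $\|u1_\Sigma\|^2\le1/2$. Then \eqref{out} bounds $G$ from below.
\ep

\begin{proposition}\label{existence}
Let $\eta_0>0$ be small enough. For $0<\eta\le\eta_0$ there are $\mu=\mu(\eta)\in\RR$ and $\phi=\phi_\xi\in D(A_\xi)$ such that
$$
A_\xi\phi=\mu\phi,\qquad\int\phi\,dF=1,\qquad\phi(-v)=\overline{\phi(v)} .
$$
As $\eta\to0$, $R^2\mu\to0$ and $\|\phi-1\|\to0$. The function $\mu$ is smooth. The function $\phi$ is smooth in $(\xi,v)$, and each of its derivatives grows at most polynomially in $v$, locally uniformly in $\xi$. With $N=\int\phi^2dF$, one has for $u\in H$ and $T\ge0$
\begin{align}
\Big\|e^{-TA_\xi}u-\frac{e^{-T\mu}}N\Big(\int u\phi\,dF\Big)\phi\Big\|&\le Ce^{-c\eta^{2/3}T}\|u\|&&\text{if }0<\eta\le\eta_0,\label{sg1}\\
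\|e^{-TA_\xi}u\|&\le Ce^{-cT}\|u\|&&\text{if }\eta\ge\eta_0.\label{sg2}
\end{align}
\end{proposition}

\bp
We use a rank one penalization, as \cite{DP} does. Let $\Pi u=\int u\,dF$ and $\mathcal B=R^2A+\Pi$. We have $|\Pi u|^2\le\|\mathcal Bu\|\|u\|$, so \eqref{res} gives $\|u\|\le C\|\mathcal Bu\|$. The same holds for $\mathcal B^*$. Hence $(\mathcal B-z)^{-1}$ is bounded, uniformly in $\eta$, on a fixed disc $|z|\le z_0<1$.

The function $R^2A\zeta_R$ is uniformly bounded and tends to $0$ pointwise as $\eta\to0$. Thus $(\mathcal B-z)\zeta_R\to1-z$ in $H$, and
$$
u_z:=(\mathcal B-z)^{-1}1\longrightarrow(1-z)^{-1}\quad\text{in }H,\text{ uniformly on the disc}.
$$
By Rouch\'e's theorem, $\Pi u_z-1$ has exactly one zero $z(\eta)$ in the disc. It is simple and tends to $0$. Set $\mu=R^{-2}z(\eta)$ and $\phi=u_{z(\eta)}$. The map $u\mapsto\overline{u(-\cdot)}$ commutes with $\mathcal B$, so by uniqueness $\mu$ is real and $\phi$ has the stated symmetry. Also $\phi_{O\xi}(Ov)=\phi_\xi(v)$ for orthogonal matrices $O$.

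The domain of $A_{\eta e_1}$ does not depend on $\eta$. By the implicit function theorem, $\mu$ and $\phi_{\eta e_1}\in H$ are therefore analytic in $\eta$. Apply elliptic estimates on unit balls to the equation and to its $\eta$-derivatives. Since the coefficients and $F^{-1}$ grow polynomially, this gives the smoothness and the polynomial bounds. Rotation covariance gives the angular derivatives in $\xi$.

Since $N\to1$, the space $H$ is the direct sum of $\mathbb C\phi$ and $H_\phi=\{u:\int u\phi\,dF=0\}$, with uniformly bounded projections. The semigroup preserves $H_\phi$, so the restriction of $A$ to $H_\phi$ is m-accretive. On $H_\phi$ we have $|\int u\,dF|\le\|\phi-1\|\|u\|$, and the last term of \eqref{res} can be absorbed. Wei's theorem gives \eqref{sg1}. With the second part of Lemma \ref{resolvent}, it also gives \eqref{sg2}.
\ep

We shall decrease $\eta_0$ finitely many times without further mention.

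\subsection{Pointwise estimates of the eigenfunction}

For real $q$,
\begin{equation}\label{power}
L\jv^q=q\jv^{q-2}\big(q-a-2+(\beta+2-q)\jv^{-2}\big).
\end{equation}
Hence, for $0<q<a+2$, there is $R_0=R_0(q)$ such that
\begin{equation}\label{barrier}
-L\jv^q\ge c\jv^{q-2}\qquad\text{for }|v|\ge R_0 .
\end{equation}
The first lemma controls large velocities, and the second controls the ball $B_R$.

\begin{lemma}\label{decay}
Let $R_0=R_0(2)$ and $0<\eta\le\eta_0$. For every $n\ge1$ and every smooth $u$ of polynomial growth,
$$
\sup\,(1+\sigma)^n|u|\le C_n\Big(\sup_{B_{R_0}}|u|+R^2\sup\,(1+\sigma)^n|(A-\mu)u|\Big).
$$
\end{lemma}

\bp
{\bf Step 1: local damping.} We claim that there are $\gamma<1$ and $C$ such that, for $|w|\ge R$ and all smooth $u$,
\begin{equation}\label{damp}
|u(w)|\le\gamma\sup_{B(w,R/2)}|u|+CR^2\sup_{B(w,R/2)}|Au| .
\end{equation}
Suppose not. Take $\xi=\eta e_1$ and put $v=w+Ry$. We obtain functions $u_j$ on $B_{1/2}$ and real numbers $\lambda_j$ such that $|u_j|\le1$, $|u_j(0)|\to1$, and
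$$
-L_ju_j+i(y_1+\lambda_j)u_j\to0\quad\text{uniformly}.
$$
Here $L_j=\Delta+b_j\cdot\nabla$, with $b_j$ real and bounded in $C^1$. The functions $g_j=1-|u_j|^2\ge0$ satisfy $-L_jg_j=2|\nabla u_j|^2+o(1)$ and $g_j(0)\to0$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
$$
\int_{B_{1/4}}g_j\le Cg_j(0)+o(1)\to0 .
$$
Testing the equation of $g_j$ with a cutoff, we find $\nabla u_j\to0$ in $L^2(B_{1/8})$. After multiplication by constants of modulus one, $u_j\to1$ in $H^1(B_{1/8})$. Now test the equation of $u_j$ with $\varphi\in C_c^\infty(B_{1/8})$ such that $\int\varphi=1$. We obtain $\lambda_j\to-\int y_1\varphi$. This cannot hold for all such $\varphi$, which proves \eqref{damp}.

\head{Step 2: weights.} Fix $\tau>0$ with $e^{3\tau}\gamma<1$. Let $W>0$ satisfy $|\nabla\ln W|\le\tau/R$ and $S:=\sup W|u|<\infty$. Kato's inequality gives $-L|u|\le|Au|$. By \eqref{barrier} with $q=2$ and the maximum principle on $R_0\le|v|\le R$,
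$$
\sup_{B_R}|u|\le\sup_{B_{R_0}}|u|+\sup_{|v|=R}|u|+CR^2\sup_{B_R}|Au| .
$$
Together with \eqref{damp}, this gives
$$
S\le e^{3\tau}\gamma S+C\sup_{B_{R_0}}W|u|+CR^2\sup W|(A-\mu)u|+CR^2|\mu|S .
$$
For small $\eta_0$, both terms containing $S$ are absorbed. It remains to take
$$
W=\min\Big(\big(1+\tfrac{\tau|v|}{nR}\big)^n,\ \lambda e^{-\tau|v|/R}\Big)
$$
and to let $\lambda\to\infty$.
\ep

\begin{lemma}\label{osc}
Let $0<q<a+2$ and $R\ge1$. If $u$ is smooth, with $|u|\le1$ and $|Lu|\le R^{-q}\jv^{q-2}$ on $B_R$, then $|u(v)-u(0)|\le C\sigma^q$ on $B_R$.
\end{lemma}

\bp
We may assume that $u$ is real and that $R>R_0$. Let $e$ be a unit vector. On $\{v\cdot e>0\}$ one has $Le^{-v\cdot e}\ge e^{-v\cdot e}$. Hence, for a large fixed $\lambda$, the function $W=\jv^q+\lambda(1-e^{-v\cdot e})$ satisfies $-LW\ge c\jv^{q-2}$ on this whole half-space. The maximum principle on the half-ball gives
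$$
|u(v)-u(v-2(v\cdot e)e)|\le CR^{-q}W\le C\sigma^q .
$$
Any two points of a sphere centered at $0$ are exchanged by such a reflection. So the oscillation of $u$ on each of these spheres is at most $C\sigma^q$.

The mean $\tilde u(\ell)$ of $u$ on $\partial B_\ell$ satisfies $|\partial B_\ell|F(\ell e)\tilde u'(\ell)=\int_{B_\ell}Lu\,dF$. Thus $|\tilde u(\ell)-u(0)|\le CR^{-q}$ for $\ell\le R_0$, and the lemma holds on $B_{R_0}$. On $R_0\le|v|\le R$ it then follows from \eqref{barrier} and the maximum principle.
\ep

For $a>1$ we use the explicit solution of the cell equation (compare \cite{CNP,FT2}):
\begin{equation}\label{chi}
\chi=\frac{(\xi\cdot v)(|v|^2+3)}K,\qquad K=3a+d-4>0,\qquad L\chi=-\xi\cdot v .
\end{equation}

\begin{proposition}\label{bounds}
One has $\phi(0)\to1$ as $\eta\to0$. After dividing $\phi$ by the real number $\phi(0)$,
\begin{equation}\label{b1}
\phi=\cO\big((1+\sigma)^{-n}\big)\ \text{ for all }n,\qquad\phi-1=\cO\big(\min(1,\sigma)^p\big),\qquad\mu=\cO(\theta(\eta)).
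\end{equation}
If $a>1$ and $3<q<\min(a+2,6)$, then
\begin{equation}\label{b2}
\Psi:=\phi-1+i\chi=\cO\big(\sigma^3\min(1,\sigma)^{q-3}\big).
\end{equation}
\end{proposition}

\bp
{\bf Step 1.} We keep the normalization $\int\phi\,dF=1$. We show by induction on the number of derivatives that $\phi=\cO((1+\sigma)^{-n})$ and $\mu=\cO(R^{-2})$. Since $\|\phi\|\le C$, local elliptic estimates bound $\phi$ on $B_{R_0}$, and Lemma \ref{decay} gives the bound of order zero.

For $|j|\ge1$, the function $u=\partial_\xi^j\phi$ solves
$$
(A-\mu)u=(\partial^j_\xi\mu)\phi+g_j,\qquad|g_j|\le C_{j,n}\,\eta^{-|j|}R^{-2}(1+\sigma)^{-n}.
$$
The bound on $g_j$ follows from the induction hypothesis and from $\eta|v|\le R^{-2}\sigma$. By Lemma \ref{decay}, $u$ decays rapidly, locally uniformly in $\xi$. By interpolation, so do its $v$-derivatives. Thus $u\in D(A)$ and $\int u\,dF=0$.

Multiplying the equation by $\phi$ and integrating gives $N\partial_\xi^j\mu=-\int g_j\phi\,dF$, which is the required bound on $\partial_\xi^j\mu$. Then \eqref{res} and $R^2\mu\to0$ give $\|u\|\le C\eta^{-|j|}$. Local elliptic estimates and Lemma \ref{decay} complete the induction.

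\head{Step 2.} On $B_R$ we have $L\phi=(i\xi\cdot v-\mu)\phi=\cO(R^{-2})$. Apply Lemma \ref{osc} with $q=2$ to each function $\eta^{|j|}\partial_\xi^j\phi$. We get $\phi-\phi(0)=\cO(\min(1,\sigma)^2)$, and integration shows that $\phi(0)\to1$. From now on we normalize by $\phi(0)=1$.

Integrating the equation gives $\mu\int\phi\,dF=i\int\xi\cdot v\,(\phi-\zeta_R)\,dF$. Therefore
\begin{equation}\label{boot}
\phi-1=\cO(\min(1,\sigma)^q)\quad\Longrightarrow\quad\mu=\cO\Big(R^{-3-q}\int_1^R\ell^{\,q-a}d\ell\Big).
\end{equation}
With $q=2$, this gives $\mu=\cO(\theta(\eta))$ if $a\le1$, and $\mu=\cO(R^{-p})$ in all cases. Hence $L\phi=\cO(R^{-p}\jv^{p-2})$ on $B_R$, and Lemma \ref{osc} gives the second bound in \eqref{b1}. If $a>1$, then \eqref{boot} with $q=3$ gives the third bound.

Finally, $\Psi(0)=0$, and on $B_R$ we have $\Psi=\cO(1)$ and
$$
L\Psi=i\xi\cdot v\,(\phi-1)-\mu\phi=\cO\big(R^{-6}\jv^4+\theta(\eta)\big)=\cO\big(R^{-q}\jv^{q-2}\big).
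$$
Lemma \ref{osc} gives \eqref{b2} on $B_R$. Outside $B_R$, it follows from \eqref{b1} and \eqref{chi}.
\ep

The estimate \eqref{sg1} does not depend on the normalization of $\phi$. By \eqref{m} and \eqref{b1},
\begin{equation}\label{N}
N=1+\cO(m(\eta)).
\end{equation}

\subsection{Large velocities asymptotic}

The limit of the eigenfunction at scale $R$ appears in \cite{LP,BM,DP}. We need to view it as a characteristic function. Let $S$ be the diffusion on $\RR^d\setminus\{0\}$ with generator $L_\infty=\Delta-\beta|s|^{-2}s\cdot\nabla$ (compare \cite{FT2}). Since $L_\infty|s|^2=-2a$, it does not explode and it reaches $0$ at a finite time $\tau$. For $S_0=s$, put $Y_s=\int_0^\tau S_t\cdot e_1\,dt$.

\begin{lemma}\label{profile}
As $\eta\to0$, $\phi_{\eta e_1}(Rs)$ converges to $\Phi(s)=\EE e^{-iY_s}$, locally uniformly in $s\ne0$. One has $|\Phi|\le1$, $\Phi\to0$ at infinity, and $\Phi(\lambda s)=\EE e^{-i\lambda^3Y_s}$ for $\lambda>0$.
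\end{lemma}

\bp
By \eqref{b1} and elliptic estimates, the family is precompact in $C^2_{\rm loc}(\RR^d\setminus\{0\})$. Any limit $\Phi$ is bounded, tends to $1$ at $0$ and to $0$ at infinity, and solves $L_\infty\Phi=is_1\Phi$. Thus $\Phi(S_t)\exp(-i\int_0^tS_u\cdot e_1\,du)$ is a bounded martingale up to time $\tau$, which identifies $\Phi$. The last formula is Brownian scaling.
\ep

The following sign will give the lower bound at the first three points of $\mathcal S$.

\begin{lemma}\label{sign}
Assume $K=6$ and $2<a\le3$. Put $\chi_0=s_1|s|^2/6$, $y=1-\Re\Phi$ and $z=\chi_0+\Im\Phi$. Then
$$
I_*:=\int_{\RR^d}\big[(a+4)(y^2-z^2)+(2a+2)\chi_0z\big]\,|s|^{-\beta-4}\,ds>0 .
$$
\end{lemma}

\bp
Let $q=a+3/2$. By \eqref{b2}, $|y|+|z|\le C\min(|s|^q,|s|^3)$, so the integral converges absolutely. The integrand is even. It is therefore enough to prove positivity along each ray $s=x^{1/3}\omega$, $x>0$, with $|\omega|=1$ and $\omega_1>0$. On such a ray the radial measure is $\frac13x^{-3-\nu}dx$, where $\nu=(a-2)/3\in\,]0,1[$. Moreover $\Phi=\EE e^{-ixY}$ with $Y=Y_\omega$.

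Since $q/3>1+\nu$, we have $\int_0^\infty y\,x^{-2-\nu}dx<\infty$, that is, $\EE|Y|^{1+\nu}<\infty$. Since $z=o(x)$ at $0$, we have $\EE Y=\omega_1/6>0$. For $u>0$, set
$$
P_\pm(u)=\PP(Y>u)\pm\PP(Y<-u).
$$
Write $Y=Y_1+Y_2$, where $Y_1\ge0$ is the part of the integral accumulated before $S$ first reaches $\{s_1=0\}$. Reflecting the path after that time does not change its law. So $Y$ has the law of $Y_1-Y_2$, and $Y_1-Y_2\ge-Y$. It follows that
\begin{equation}\label{order}
0\le P_-\le P_+ .
\end{equation}

By Fubini's theorem,
$$
y=x\int_0^\infty P_+(u)\sin(xu)\,du,\quad z=x\int_0^\infty P_-(u)(1-\cos xu)\,du,\quad\chi_0=x\int_0^\infty P_-(u)\,du .
$$
We insert these formulas and use $\int_0^\infty(1-\cos xu)x^{-1-\nu}dx=c_\nu|u|^\nu$, with $c_\nu>0$. The integrals may be exchanged because $\int(1+u^\nu)P_+\,du<\infty$. The integral along the ray becomes $c_\nu/3$ times
\begin{multline*}
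\int_0^\infty\!\!\int_0^\infty\Big\{\frac{a+4}2\big((u+u')^\nu-|u-u'|^\nu\big)\big(P_+(u)P_+(u')-P_-(u)P_-(u')\big)\\
+\big((a+4)(u+u')^\nu-3u^\nu-3(u')^\nu\big)P_-(u)P_-(u')\Big\}\,du\,du' .
\end{multline*}
The first term is nonnegative by \eqref{order}. The second has a positive integral, because $a+4>6$, $P_-\ge0$ and $\int P_-=\EE Y>0$.
\ep

\subsection{Computation of the eigenvalue}

\begin{proposition}\label{eigenvalue}
There is $\kappa>0$ such that
\begin{equation}\label{mu}
\mu(\eta)=\kappa\,\theta(\eta)+\cO\big(\theta(\eta)r(\eta)\big).
\end{equation}
One has $\kappa=\frac{d+2}{6(d+8)}$ if $a=4$, and $\kappa=D$ if $a>4$. If $a<7$, $a\ne4$ and $(d,\beta)\ne(4,6)$, the limit
\begin{equation}\label{second}
\kappa_1=\lim_{\eta\to0}\frac{\mu(\eta)-\kappa\eta^\alpha}{\eta^\alpha r(\eta)}
\end{equation}
exists and is not zero. Outside $\mathcal S$, it equals $\frac{4-d}{6(d+2)}$ if $a=2$, and $D$ if $2<a<4$.
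\end{proposition}

\begin{remark}\rm
In the arXiv versions of \cite{LP,DP,De}, the relative remainder in the expansion of $\mu$ is stated to be $O(\eta^\alpha)$. By \eqref{second}, it is in fact larger. The convergence theorems of these papers use only the leading term and are not affected.
\end{remark}

For $a\le4$ the proof rests on the following identity.

\begin{lemma}\label{poho}
Let $U=\jv^{-2}$, $g=\phi-1$ and $\Lambda=3\eta\mu'(\eta)-(a+2)\mu(\eta)$. Then
\begin{equation}\label{ode}
N\Lambda=\mu\int\big(\beta Ug+a(1-\phi^2)\big)dF-\beta I,\qquad I=\int\Big(\frac12g^2LU+iU(\xi\cdot v)g\Big)dF .
\end{equation}
\end{lemma}

\bp
With $Z=v\cdot\nabla$, one has $LZ-ZL=2L+2\beta U^2Z$. Applying $Z$ to the eigenvalue equation gives
$$
(A-\mu)Z\phi=-(3i\xi\cdot v-2\mu)\phi-2\beta U^2Z\phi .
$$
Differentiating the eigenvalue equation in $\eta$ and integrating against $\phi$ gives $\eta\mu'N=i\int\xi\cdot v\,\phi^2dF$. We now integrate the displayed equation against $\phi$, which is a Schwartz function. Since $\nabla U=-2U^2v$, we obtain
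$$
(3\eta\mu'-2\mu)N=-\beta\int U^2Z(\phi^2)\,dF=-\frac\beta2\int\phi^2LU\,dF .
$$
Write $\phi^2=g^2+2\phi-1$. We have $\int LU\,dF=0$, $\int U\xi\cdot v\,dF=0$ and $\int\phi LU\,dF=\int U(i\xi\cdot v-\mu)\phi\,dF$. Hence the right-hand side equals $\beta\mu\int U\phi\,dF-\beta I$. Finally, $\int\nabla\cdot(vF)\,dv=0$ gives $\beta\int U\,dF=a$, and \eqref{ode} follows.
\ep

\noindent{\it Proof of Proposition \ref{eigenvalue}.}
The first term on the right of \eqref{ode} is $\cO(\theta(\eta)m(\eta))$. By \eqref{power},
$$
\tfrac12LU=(a+4)U^2-(\beta+4)U^3 .
$$
For $a<4$, one has $(\eta^{-\alpha}\mu)'=\Lambda/(3\eta^{1+\alpha})$. Thus the bound $\Lambda=\cO(\eta^\alpha r(\eta))$ implies that $\kappa=\lim\eta^{-\alpha}\mu$ exists and that \eqref{mu} holds. If moreover $\Lambda/(\eta^\alpha r(\eta))$ has a nonzero limit, \eqref{second} follows by integration. Steps 1 to 3 prove these two properties of $\Lambda$.

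\head{Step 1: $0<a<2$.} Here $2p>a+4$ and $p>a+1$. By \eqref{b1} and \eqref{int}, $I=\cO(R^{-a-4})=\cO(\eta^{\alpha+2/3})$. Hence $\Lambda=\cO(\eta^{\alpha+a/3})$. Moreover $|Ug|\le CR^{-2}$, so \eqref{int} and Lemma \ref{profile} give
$$
\eta^{-\alpha-a/3}\Lambda\longrightarrow a\kappa C_\beta^2\int(1-\Re\Phi^2)|s|^{-\beta}ds .
$$
The integral is positive, and we show in Step 5 that $\kappa>0$.

\head{Step 2: $2<a\le4$.} Substitute $g=-i\chi+\Psi$. Then $I=\int(j_0+j_1)\,dF$, where
$$
j_0=U\chi\,\xi\cdot v-\tfrac12\chi^2LU,\qquad j_1=\tfrac12(\Psi^2-2i\chi\Psi)LU+iU(\xi\cdot v)\Psi .
$$
By \eqref{b2} with $q=a+3/2$,
\begin{equation}\label{j1}
j_1=\cO\big(\eta^2\jv^2\min(1,\sigma)^{a-3/2}\big).
\end{equation}
So \eqref{int} gives $\int j_1dF=\cO(R^{-a-4})$.

Integration by parts gives $\int j_0\,dF=\int U(2\chi\,\xi\cdot v-|\nabla\chi|^2)\,dF$. The weight $UF$ is proportional to the equilibrium with exponent $\beta+2$, for which $K$ becomes $K+6$. Hence \eqref{chi} gives
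$$
\int U|\nabla\chi|^2dF=\frac{K+6}K\int U\chi\,\xi\cdot v\,dF .
$$
Since $\beta UvF=-\nabla F$ and $\int|v|^2dF=d/(a-2)$, we also have
$$
\beta\int U\chi\,\xi\cdot v\,dF=\int\xi\cdot\nabla\chi\,dF=\frac{\eta^2}{a-2}.
$$
Using \eqref{N}, we conclude that
\begin{equation}\label{Lam}
\Lambda=-\frac{K-6}{K(a-2)}\,\eta^2-\frac\beta N\int j_1\,dF+\cO\big(\theta(\eta)m(\eta)\big),
\end{equation}
where $\theta(\eta)m(\eta)=o(R^{-a-4})$. There are three cases.

If $a<4$ and $K\ne6$, the first term dominates, and $\kappa_1=D$.

If $a=4$, we integrate $(\eta^{-2}\mu)'=\Lambda/(3\eta^3)$ and find $\mu=\frac{d+2}{6(d+8)}\eta^2|\ln\eta|+\cO(\eta^2)$.

If $K=6$, then $(d,\beta)\in\mathcal S$ and $\Lambda=\cO(\eta^{\alpha+2/3})$. Take $\xi=\eta e_1$. In the notation of Lemma \ref{sign}, $\Psi(Rs)\to-y+iz$, and
$$
R^4\Re j_1(Rs)\longrightarrow|s|^{-4}\big[(a+4)(y^2-z^2+2\chi_0z)-6\chi_0z\big].
$$
The imaginary part of $j_1$ is odd. Hence $\eta^{-\alpha-2/3}\Lambda\to-\beta C_\beta^2I_*$, which is negative.

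\head{Step 3: $a=2$.} Now $K=\beta=d+2$. Insert $1=\zeta_R+(1-\zeta_R)$ in $I$. Since $g=\cO(1)$, the part with $1-\zeta_R$ is $\cO(\eta^2)$. The bound \eqref{j1} still holds, and it gives $\int\zeta_Rj_1dF=\cO(\eta^2)$. Next,
$$
j_0=\frac{K-6}{K^2}(\xi\cdot v)^2+\cO(\eta^2),\qquad\int\zeta_R\,v_1^2\,dF=\ln R+\cO(1).
$$
The second formula uses $C_\beta^2|\mathbb S^{d-1}|=d$, which holds for $a=2$. Therefore
$$
\Lambda=\frac{4-d}{3(d+2)}\,\eta^2|\ln\eta|+\cO(\eta^2).
$$
This gives the result, both for $d\ne4$ and for $d=4$.

\head{Step 4: $a>4$.} By \eqref{chi}, $A(1-i\chi)=\chi\,\xi\cdot v$. We have $\int|v|^4dF=\frac{d(d+2)}{(a-2)(a-4)}$, so $\int\chi\,\xi\cdot v\,dF=D\eta^2$, with $D>0$ given by \eqref{D}. Integrating the eigenvalue equation against $1-i\chi$ yields
$$
\mu\int\phi(1-i\chi)\,dF=D\eta^2-\int\chi\,\xi\cdot v\,(1-\Re\phi)\,dF .
$$
The integral on the left is $1+\cO(\eta)$. By \eqref{b1} and \eqref{b2}, $1-\Re\phi=\cO(\min(1,\sigma)^4)$. By \eqref{int}, the last integral is $\cO(\eta^2r(\eta))$ for $a\le7$. For $a>7$ it is $\cO(\eta^3)$, by comparison with the weight for $a=7$. This proves \eqref{mu}. If $a<7$, Lemma \ref{profile} gives
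$$
\kappa_1=-\frac{C_\beta^2}K\int s_1^2|s|^{2-\beta}(1-\Re\Phi)\,ds<0 .
$$

\head{Step 5: positivity of $\kappa$ for $a<4$.} By \eqref{b1}, there is a fixed $\lambda$ such that $|\phi-1|\le1/4$ for $|v|\le R/\lambda$ and $|\phi|\le1/4$ for $|v|\ge\lambda R$. On one of these two sets, $|\phi-\phi_*|\ge1/4$. By \eqref{HP},
$$
\mu\|\phi\|^2=\|\nabla\phi\|^2\ge c\|\jv^{-1}(\phi-\phi_*)\|^2\ge cR^{-a-2}=c\eta^\alpha .
$$
\ep

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A priori estimates}

Fix the initial velocity $w$ in \eqref{sde}. Let $F(v)h_T^w(\xi,v)$ be the Fourier transform in $x$ of the density of $(X_T,V_T)$. For $0<\eta\le\eta_0$, set
$$
M_T^w(\xi,v)=N^{-1}e^{-T\mu(\eta)}\phi_\xi(w)\phi_\xi(v).
$$
We omit the index $w$ when it is fixed.

\begin{lemma}\label{apriori}
One has $\sup_\xi\|h_1(\xi)\|^2+\int\|h_1(\xi)\|^2d\xi\le C\jw^\beta$. For $T\ge1$,
\begin{align*}
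\|h_T(\xi)-M_T(\xi)\|&\le Ce^{-c\eta^{2/3}T}\|h_1(\xi)\|&&\text{if }0<\eta\le\eta_0,\\
\|h_T(\xi)\|&\le Ce^{-cT}\|h_1(\xi)\|&&\text{if }\eta\ge\eta_0 .
\end{align*}
\end{lemma}

\bp
Let $P$ be the density of $(X_1,V_1)$, and let $P^0$ be the Gaussian density obtained by removing the drift in \eqref{sde}. The drift is bounded, so the Girsanov density on $[0,1]$ has a second moment bounded independently of $w$. By Jensen's inequality, $\iint P^2/P^0\le C$. Also
$$
P^0(x,v)\le Ce^{-|v-w|^2/4}\le C\jw^\beta F(v).
$$
Hence $\iint P^2/F\le C\jw^\beta$, and Plancherel's theorem gives the integral bound. The same argument for the marginals in $v$ gives the uniform bound, since $|h_1(\xi)|\le h_1(0)$.

By the Markov property, \eqref{FK} and the symmetry of $A$, we have $h_T=e^{-(T-1)A}h_1$. By It\^o's formula, $\int h_1\phi\,dF=\EE[e^{-i\xi\cdot X_1}\phi(V_1)]=e^{-\mu}\phi(w)$. It remains to apply \eqref{sg1} and \eqref{sg2}.
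\ep

We also use an elementary estimate for functions of $\xi$:
\begin{equation}\label{dyadic}
u=\cO(b(\eta))\quad\Longrightarrow\quad\|\mathcal F^{-1}u\|_{L^1(\RR^d)}\le C\sum_{j\in\mathbb Z}\ \sup_{2^{j-1}\le\eta\le2^{j+1}}b(\eta).
\end{equation}
To see this, take a dyadic partition of unity and rescale each piece to a fixed annulus. The $L^1$ norm of its inverse Fourier transform is unchanged, and is then bounded by its $C^{d+1}$ norm.

\subsection{The upper bound}

Let $t\in[t_0,t_1]$, $T=t/\theta(\eps)$, $s=\eta/\eps$ and $\cG(\xi)=e^{-\kappa ts^\alpha}$. For a function of $(\xi,v)$, write $\tn u=\iint|\mathcal F_\xi^{-1}u|\,dx\,dF$. By superposition, translation and dilation,
$$
\|f^\eps(t)-\rho(t)F\|_{L^1}\le\int\tn{h_T^w-\cG}\,f_0(dy,dw).
$$
The integrand is at most $2$. In view of \eqref{m}, it suffices to show, for small $\eps$, that
\begin{equation}\label{goal}
\tn{h_T^w-\cG}\le Cr(\eps)+C(\eps^{1/3}\jw)^p\qquad\text{for }|w|\le\eps^{-1/3}.
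\end{equation}
We call a quantity negligible if it is $O(\eps^n)$ for every $n$, uniformly in these $t$ and $w$. Put
$$
\delta=T^{-3/2}(\ln T)^3=\eps^{1+a'/2+o(1)},\qquad a'=\min(a,4),\qquad\psi=\zeta_{\sqrt\eps}-\zeta_\delta ,
$$
where the cutoffs now act on $\xi$. We decompose
$$
h_T-\cG=\psi(M_T-\cG)+\big[(1-\zeta_\delta)h_T-\psi M_T\big]-(1-\zeta_{\sqrt\eps})\cG+\zeta_\delta(h_T-\cG).
$$
The third term is negligible by \eqref{dyadic}. We treat the other three in turn.

\head{Step 1: the main term.} On the support of $\psi$ we have $\delta\le\eta\le2\sqrt\eps$, so $|\ln\eta|\asymp|\ln\eps|$. Hence $T\theta(\eta)\asymp s^\alpha$ and $r(\eta)\le C(1+s)r(\eps)$. By \eqref{mu}, $T\mu\ge cs^\alpha$ and
$$
T\mu=\cO(s^\alpha),\qquad T\mu-\kappa ts^\alpha=\cO\big((s^{1/2}+s^3)r(\eps)\big).
$$
For $a=4$ we used here that $T\theta(\eta)-ts^2=-ts^2\ln s/|\ln\eps|$. Together with \eqref{b1} and \eqref{N}, this gives
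$$
\psi(M_T-\cG)=\cO\Big(e^{-cs^\alpha}\big[(s^{1/2}+s^3)r(\eps)+m(\eta)+\min(1,\sigma)^p+(\eta^{1/3}\jw)^p\big]\Big).
$$
Apply \eqref{dyadic} for each $v$, and integrate in $v$ by means of \eqref{m}. The dyadic sum is bounded by the right-hand side of \eqref{goal}.

\head{Step 2: the rest of the spectrum.} Let $u=\mathcal F^{-1}[(1-\zeta_\delta)h_T-\psi M_T]$. For $\delta\le\eta\le\eta_0$, the bracket equals
$$
(1-\zeta_\delta)(h_T-M_T)+(1-\zeta_{\sqrt\eps})M_T .
$$
We have $\eta^{2/3}T\ge(\ln T)^2$ for $\eta\ge\delta$, and $T\mu\ge c\eps^{-1/3}$ for $\sqrt\eps\le\eta\le\eta_0$. By Lemma \ref{apriori}, the norm of $u$ in $L^2(dx\,dF)$ is therefore negligible.

Since the drift is bounded, $\EE|X_T|\le CT(|w|+T)\le CT^2$. The first moment of $|\mathcal F^{-1}\zeta_\delta|$ is $C/\delta$. By \eqref{dyadic} applied to $\nabla_\xi(\psi M_T)$, the first moment in $x$ of $|\mathcal F^{-1}(\psi M_T)|$ is also at most $C/\delta$. Thus $\iint|x||u|\,dx\,dF\le CT^2$. Splitting at $|x|=T^n$ gives, for every $n$,
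$$
\iint|u|\,dx\,dF\le CT^{nd/2}\|u\|_{L^2(dx\,dF)}+CT^{2-n}.
$$
So this term is negligible.

\head{Step 3: low frequencies.} Let $J=\EE\min(1,\delta|X_T|)$ and $b(\eta)=(\eta/\eps)^{p/3}+m(\eta)$. Note that $p/3\le\min(\alpha,1)$. By Lemma \ref{apriori} and \eqref{b1},
\begin{equation}\label{low}
\int|h_T(\xi)-1|\,dF\le Cb(\eta)\qquad\text{for }\delta\le\eta\le2\eps .
\end{equation}
In particular $\EE(1-\cos\xi\cdot X_T)\le Cb(\eta)$. For $|x|\ge1/\eta$, the mean of $1-\cos\xi\cdot x$ over the annulus $\eta\le|\xi|\le2\eta$ is bounded below by a positive constant. Hence
$$
\PP(|X_T|>1/\eta)\le Cb(\eta)\le C\frac\eta\delta\,b(\delta)\qquad\text{for }\delta\le\eta\le\eps .
$$
It follows that
$$
J=\delta\int_0^{1/\delta}\PP(|X_T|>\ell)\,d\ell\le\frac\delta\eps+Cb(\delta)|\ln\eps|\le Cb(\delta)|\ln\eps| .
$$

Now write
$$
\zeta_\delta(h_T-\cG)=\zeta_\delta\,(h_T-h_T(0))+\zeta_\delta\,(h_T(0)-1)+\zeta_\delta\,(1-\cG).
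$$
A translation by $x$ changes $\mathcal F^{-1}\zeta_\delta$ by at most $C\min(1,\delta|x|)$ in $L^1$. So the first term has norm at most $CJ$. For $|\xi|=\delta$ we have $\int|h_T(\xi)-h_T(0)|\,dF\le2J$. By \eqref{low}, the second term therefore has norm at most $C(J+b(\delta))$. By \eqref{dyadic}, the third has norm at most $C(\delta/\eps)^\alpha$. Altogether,
$$
\tn{\zeta_\delta(h_T-\cG)}\le C\big(\eps^{pa'/6+o(1)}+m(\delta)\big)|\ln\eps|\le Cm(\eps).
$$
The last inequality holds because $p>2$, $m(\eps)\ge\eps^{a'/3}$, and $\delta/\eps$ is bounded by a positive power of $\eps$.

\medskip
This proves \eqref{goal}, and hence \eqref{upper}. If $a\ne4$, then $T$ and $\cG$ are unchanged when $(t,\eps)$ is replaced by $(1,\eps t^{-1/\alpha})$. The estimate at time $1$ thus gives the estimate for all $t\ge1$, and part 1 of the theorem is proved. Under either tail condition in the theorem, the integral in \eqref{upper} is $O(m(\eps))$, and so it is $O(r(\eps))$.

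\subsection{The lower bound}

Let $f_0$ be any probability measure. Fix $k\ne0$ so small that $\hat\rho_0(k)\ne0$. Let $\xi=\eps k$ and $\lambda_\eps=\mu(\eps|k|)/\theta(\eps)$, so that $\lambda_\eps\to\kappa|k|^\alpha$.

\begin{lemma}\label{mode}
There are numbers $c_\eps\to\hat\rho_0(k)$, independent of $t$, such that for $t\in[t_0,t_1]$ and small $\eps$,
$$
\int\big|\hat f^\eps(t,k,v)-c_\eps e^{-t\lambda_\eps}\phi_\xi(v)F(v)\big|\,dv\le C\eps^2 .
$$
\end{lemma}

\bp
We have $\hat f^\eps(t,k,\cdot)=F\int e^{-ik\cdot y}h_T^w(\xi)\,f_0(dy,dw)$. Put
$$
c_\eps=N^{-1}\int e^{-ik\cdot y}\phi_\xi(w)\,f_0(dy,dw).
$$
By dominated convergence, $c_\eps\to\hat\rho_0(k)$. It suffices to show that $\int|h_T^w-M_T^w|\,dF\le C\eps^2$ uniformly in $w\in\RR^d$. Since $\eta^{2/3}T\ge\eps^{-c}$, Lemma \ref{apriori} gives this for $|w|\le\eps^{-10}$.

Let $|w|>\eps^{-10}$. Then $|M_T^w|\le C\eps^2$ by \eqref{b1}. For $u\le T$ we have $\EE|V_u-w|^2\le CT^2$, and hence $\EE\langle V_u\rangle^{-2}\le CT^2|w|^{-2}$. By Girsanov's theorem, the relative entropy of the law of $V$ on $[0,T]$ with respect to that of $w+\sqrt2B$ is at most $CT^3|w|^{-2}\le C\eps^{14}$. By Pinsker's inequality, the two laws differ by at most $C\eps^7$ in total variation. Without drift, $X_T$ given $V_T$ is Gaussian with covariance $\frac{T^3}6\mathrm{Id}$. Therefore
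$$
\int|h_T^w|\,dF\le e^{-T^3\eta^2/12}+C\eps^7\le C\eps^2 .
$$
\ep

\noindent{\bf The case $a<7$, $(d,\beta)\ne(4,6)$.} Let $\mathcal E_\rho=\max_{t\in\{t_0,t_1\}}\|\rho^\eps(t)-\rho(t)\|_{L^1}$ and $c_\eps'=c_\eps\int\phi\,dF$. Lemma \ref{mode} gives
$$
c'_\eps e^{-t\lambda_\eps}=\hat\rho_0(k)e^{-t\kappa|k|^\alpha}+O(\mathcal E_\rho+\eps^2),\qquad t\in\{t_0,t_1\}.
$$
Eliminating $c_\eps'$ between these two relations, we obtain
$$
\big|\lambda_\eps-\kappa|k|^\alpha\big|\le C(\mathcal E_\rho+\eps^2).
$$
If $a\ne4$, the left-hand side is at least $c\,r(\eps)$ by \eqref{second}. If $a=4$, then \eqref{mu} gives
$$
\lambda_\eps-\kappa|k|^2=\frac{|k|^2}{|\ln\eps|}\Big(\kappa\ln\frac1{|k|}+O(1)\Big),
$$
where the $O(1)$ does not depend on $k$. The same lower bound then holds if $k$ was chosen small enough. Since $\eps^2=o(r(\eps))$, we conclude that $\mathcal E(\eps)\ge\mathcal E_\rho\ge c\,r(\eps)$ for small $\eps$.

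\head{The cases $a\ge7$ and $(d,\beta)=(4,6)$.} Here $r=m$. The function $\hat\rho F$ is even in $v$, while the odd part of $\phi$ is $i\Im\phi$. So Lemma \ref{mode} gives
$$
\mathcal E(\eps)\ge c\int|\Im\phi|\,dF-C\eps^2 .
$$
By \eqref{b2}, there is a small fixed $\gamma>0$ such that $|\Im\phi|\ge c\sigma^3$ on the set
$$
\{1\le|v|\le\gamma R,\ \ \xi\cdot v\ge\eta|v|/2\}.
$$
The integral of $\sigma^3\,dF$ over this set is at least $c\,m(\eta)$. Hence $\mathcal E(\eps)\ge c\,r(\eps)$ for small $\eps$. This proves part 2 and ends the proof of Theorem \ref{main}. \hfill$\square$

\end{document}
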